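\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\MVol}{MVol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
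\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Vector-valued equations on homogeneous spaces]{Vector-valued equations on homogeneous spaces, torus orbits and virtual polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a spherical homogeneous space and let $\bL$ be a finite dimensional invariant space of sections of a homogeneous vector bundle on $X$. We count the zeros of a generic element of $\bL$. The answer is a mixed integral of virtual polytopes, which are read off from the values of the weight vectors of $\bL$ at a single point of $X$. When $X$ is a torus this is the vector-valued BKK theorem of Kaveh, Khovanskii and Spink. The same polytopes give all Chern numbers and the Euler characteristic of the zero locus, and they satisfy an Alexandrov--Fenchel inequality. Finally, we show that sphericity cannot be weakened: on every non-spherical homogeneous space, the same data taken at all points together fail to determine the number of zeros.
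\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties and groups in this paper are complex. Let $T$ be a torus with character lattice $M$. Let $E$ be an $r$-dimensional vector space spanned by subspaces $E_\alpha$, $\alpha\in M$, only finitely many of which are nonzero. Kaveh, Khovanskii and Spink \cite{KKS} attach to such an arrangement its \emph{characteristic polytopes} $\Delta_0=\{0\}$ and
\begin{equation}\label{eq-char}
\Delta_i=\conv\{\alpha_1+\cdots+\alpha_i \mid E_{\alpha_1}\wedge\cdots\wedge E_{\alpha_i}\neq 0\},\qquad 1\le i\le r.
\end{equation}
Their main result generalizes the Bernstein--Kushnirenko--Khovanskii (BKK) theorem \cite{BKK}.

\begin{theorem}[{\cite[Theorem 1.14]{KKS}}]\label{th-KKS}
Suppose that $r=n=\dim T$ and put $\bL=\bigoplus_\alpha E_\alpha\otimes x^\alpha\subset E\otimes\CC[T]$. A generic $\ff\in\bL$ has exactly
$$n!\,\MVol(\Delta_1,\Delta_2-\Delta_1,\ldots,\Delta_n-\Delta_{n-1})$$
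zeros in $T$, all of them simple. No element of $\bL$ has more isolated zeros, counted with multiplicity.
\end{theorem}

These spaces $\bL$ are the ones preserved by the translations of $T$. The counting problem therefore makes sense on any homogeneous space.

\begin{definition}
Let $X$ be an $n$-dimensional homogeneous space of a connected linear algebraic group $G$, and let $\cV$ be a $G$-equivariant vector bundle of rank $r$ on $X$. An \emph{invariant subspace of rank $r$} is a finite dimensional $G$-submodule $\bL\subset H^0(X,\cV)$ that generates $\cV$. For $\ff\in\bL$ we write $Y(\ff)\subset X$ for its zero locus.
\end{definition}

Here $(g\ff)(x)=g\,\ff(g^{-1}x)$. Nothing is lost by asking that $\bL$ generate $\cV$, since every submodule generates an equivariant subbundle.

\begin{problem}\label{problem}
On which homogeneous spaces can the number of points of $Y(\ff)$, for $r=n$ and generic $\ff\in\bL$, be computed from characteristic polytopes, and by what formula?
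\end{problem}

In this paper we solve Problem \ref{problem}. A formula exists exactly on the spherical spaces, and on these it covers every $\cV$ and every $\bL$.

\begin{remark}[Earlier work]
On a torus the same systems are studied by Esterov \cite{Es} as engineered complete intersections, and other formulas for the count appear in \cite{FH,Ch}. Beyond the torus, Kazarnovskii \cite{Ka} (for reductive groups) and Brion \cite{Br89} (for spherical spaces) settled the case where $\bL$ is a direct sum of subspaces of rank one. Their formula is to our theorem what the classical BKK theorem is to Theorem \ref{th-KKS}. In higher rank, Kiritchenko \cite{Ki06,Ki07} computed intersection indices of the Chern classes of the logarithmic tangent bundle of a group compactification. Closest to our method are the papers of Littelmann and Procesi \cite{LP} and of Brion and Joshua \cite{BJ}. They describe equivariant classes on compactified groups, and on symmetric varieties of minimal rank, by restriction to a toric subvariety. On other symmetric spaces the analogous toric subvariety can be useless for counting (Section \ref{subsec-quadrics}). Our main task is to show that some other torus orbit always works.
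\end{remark}

\subsection{Discrete combinatorial data}
Let $G$ be connected and reductive, with Borel subgroup $B=TU$, roots $\Phi\supset\Phi^+$ and Weyl group $W$. Assume that $X$ is \emph{spherical}, that is, $B$ has an open orbit $X^\circ$ in $X$. We use the following standard invariants of $X$ (see \cite{Ti}).

The weights of the rational $B$-eigenfunctions on $X$ form a lattice $\Lambda\subset M$, whose rank we denote by $k$. Let $T_0\subset T$ be the common kernel of these weights, and $S$ the identity component of $T_0$. The stabilizer $P$ of the set $X^\circ$ is a parabolic subgroup. Let $W_P\subset W$ be the Weyl group of its Levi subgroup and $\Psi\subset\Phi^+$ the set of roots of its unipotent radical. Then $m=|\Psi|$ equals $n-k$. We put
$$\pi=\prod_{\alpha\in\Psi}\alpha\in\Sym(M_\RR),\qquad F=\{x\in X^\circ\mid Sx=x\}.$$

\begin{definition}[Virtual polytopes of $\bL$ at a point]\label{def-Q}
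Let $\bL=\bigoplus_\alpha\bL_\alpha$ be the decomposition of an invariant subspace into weight spaces of $T$. For $x\in X$ put
$$E_\alpha(x)=\{\ff(x)\mid \ff\in\bL_\alpha\}\subset\cV_x.$$
If $x\in F$, then $S$ acts on $\cV_x$, and the weight space of a character $\mu$ of $S$ is spanned by the $E_\alpha(x)$ with $\alpha|_S=\mu$. Let $\Delta^\mu_i$ be the characteristic polytopes \eqref{eq-char} of this arrangement. As $\mu$ and $i\geq 1$ vary there are $r$ differences $\Delta_i^\mu-\Delta^\mu_{i-1}$. We denote them by $Q_1,\ldots,Q_r$ and call them the \emph{virtual polytopes of $\bL$ at $x$}.
\end{definition}

Each $\Delta_i^\mu$ lies in a translate of $\Lambda_\RR$. We give these translates the Lebesgue measure $d\lambda$ normalized by $\Lambda$. With $\rho$ the half-sum of the positive roots and $\partial_\beta$ the derivative in the direction $\beta$, put
\begin{equation}\label{eq-phi}
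\varphi(\lambda)=\frac1{|W_P|}\Big(\prod_{\beta\in\Phi^+\setminus\Psi}\partial_\beta\Big)\prod_{\alpha\in\Phi^+}\frac{\langle\alpha^\vee,\lambda\rangle}{\langle\alpha^\vee,\rho\rangle},\qquad\lambda\in M_\RR.
\end{equation}
The \emph{mixed integral} $I$ is the symmetric $n$-linear function of virtual polytopes parallel to $\Lambda_\RR$ such that $I(\Delta,\ldots,\Delta)=\int_\Delta\varphi\,d\lambda$ for convex $\Delta$ (see Section \ref{sec-mixed}).

The last ingredient does not depend on $\cV$ or $\bL$.

\begin{definition}[Index of a point]
The \emph{index} of $x\in F$ is
$$d(x)=\frac1{|W_P|}\sum_{w\in W,\ wx\in X^\circ}\frac{w\pi}{\pi}.$$
\end{definition}

The condition $wx\in X^\circ$ does not depend on the representative of $w$. We will see that every term of the sum is $\pm1$ and that $d(x)$ is an integer. When $P=B$, the index is the sum of the signs of those $w$ for which $wx\in X^\circ$.

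\subsection{Main results}
The following theorem is proved in Section \ref{sec-BKK}.

\begin{theorem}\label{th-main}
Every spherical homogeneous space $X$ has a point $x\in F$ with $d(x)\neq0$. Fix any such point. Let $\bL$ be an invariant subspace of rank $n=\dim X$, with virtual polytopes $Q_1,\ldots,Q_n$ at $x$. Then a generic $\ff\in\bL$ has only simple zeros, and
$$|Y(\ff)|=\frac{n!}{d(x)}\,I(Q_1,\ldots,Q_n).$$
No element of $\bL$ has more isolated zeros, counted with multiplicity.
\end{theorem}

For $X=G=T$ we have $S=1$, $\varphi=1$ and $d=1$, and we recover Theorem \ref{th-KKS}. (The monomial $x^\alpha$ has weight $-\alpha$, which does not affect the mixed volume.)

A generic point of $F$ may have index zero. We do not give a uniform construction of points of nonzero index. Their existence comes from the next identity (Section \ref{sec-index}), in which $W_X$ is the little Weyl group of $X$ and $d\chi$ denotes integration with respect to the Euler characteristic.

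\begin{theorem}\label{th-index}
For every $U$-orbit $\cH\subset X^\circ$ we have $\displaystyle\int_{\cH\cap F}d(x)\,d\chi(x)=|W_X|$.
\end{theorem}

It also gives a form of Theorem \ref{th-main} in which no point has to be found.

\begin{corollary}\label{cor-canonical}
Let $\bL$ have rank $n$, and write $Q_i(x)$ for its virtual polytopes at $x$. For generic $\ff\in\bL$ and every $U$-orbit $\cH\subset X^\circ$,
$$|Y(\ff)|=\frac{n!}{|W_X|}\int_{\cH\cap F}I(Q_1(x),\ldots,Q_n(x))\,d\chi(x).$$
\end{corollary}

The $Q_i$ play the role of Chern roots in all characteristic numbers (Theorem \ref{th-Chern}). This has two consequences for ranks $r\le n$, proved in Section \ref{sec-AF}. We apply $I$ to a power series in virtual polytopes by applying it to each monomial of degree $n$ and discarding the other monomials.

\begin{corollary}\label{cor-Euler}
Let $x\in F$, and let $\Theta_1,\ldots,\Theta_n$ be the virtual polytopes at $x$ of the space of vector fields on $X$ induced by the Lie algebra of $G$. If $\bL$ has rank $r\le n$ and $\ff\in\bL$ is generic, then
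$$d(x)\,\chi(Y(\ff))=n!\,I\Big(\prod_{j=1}^n(1+\Theta_j)\prod_{i=1}^r\frac{Q_i}{1+Q_i}\Big).$$
\end{corollary}

\begin{corollary}\label{cor-AF}
Let $x\in F$. Let $A_1,A_2$ be the polytopes at $x$ of two invariant subspaces of rank one, and $Q_\bullet=(Q_1,\ldots,Q_{n-2})$ the virtual polytopes at $x$ of an invariant subspace of rank $n-2$. Then
$$I(A_1,A_2,Q_\bullet)^2\ge I(A_1,A_1,Q_\bullet)\,I(A_2,A_2,Q_\bullet).$$
\end{corollary}

On a torus these are Esterov's formula for the Euler characteristic \cite{Es} and the Alexandrov--Fenchel inequality of \cite[Theorem 1.17]{KKS}.

Finally, in Section \ref{sec-converse} we show that Theorem \ref{th-main} has the widest possible scope, even if non-reductive groups are admitted.

\begin{theorem}\label{th-converse}
Let $X$ be an $n$-dimensional homogeneous space of a connected linear algebraic group $\widehat G$. Let $G\supset B\supset T$ be a Levi subgroup of $\widehat G$, a Borel subgroup of $G$ and a maximal torus.
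\begin{itemize}
\item[(a)] If $B$ has an open orbit in $X$, then Theorem \ref{th-main}, applied to the open $G$-orbit, gives the generic number of zeros in $X$ for every $\widehat G$-invariant subspace of rank $n$.
\item[(b)] Otherwise there are $\widehat G$-invariant subspaces $\bL'\subset\bL$ of rank $n$ that have the same spaces $E_\alpha(x)$ for all $\alpha\in M$ and all $x\in X$, although a generic element of $\bL'$ has fewer zeros than a generic element of $\bL$.
\end{itemize}
\end{theorem}

\bigskip
\noindent{\bf Notation:}
\begin{itemize}
\item $R=\Sym(M_\RR)$, the $T$-equivariant cohomology ring of a point. All cohomology has real coefficients, and $\int$ is the equivariant push-forward to a point. The equivariant Chern roots of a bundle at a fixed point are the weights of its fiber.
\item $\delta=\prod_{\alpha\in\Phi^+}\alpha\in R$.
\item $\langle\xi,\alpha\rangle$, the pairing of a one-parameter subgroup $\xi$ of $T$ with a character $\alpha$.
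\item $T_x$, the stabilizer of $x$ in $T$. The $U$-orbits in $X^\circ$ are the common level sets of the $B$-eigenfunctions. Hence $T_0$ preserves each of them, and $T_x\subset T_0$ for $x\in X^\circ$. For $x\in F$, the identity component of $T_x$ is $S$ and $\dim Tx=k$.
\item Until Section \ref{sec-converse}, $G$ is reductive and $X$ is spherical.
\end{itemize}

\section{Mixed integrals of virtual polytopes}\label{sec-mixed}
In this section we interpret the mixed integral on a toric variety.

The polynomial $\varphi$ is homogeneous of degree $m$. Integrals of polynomials over polytopes are polynomial with respect to Minkowski addition \cite{KhP}. So $\Delta\mapsto\int_\Delta\varphi\,d\lambda$ is a homogeneous polynomial of degree $k+m=n$ on the polytopes parallel to $\Lambda_\RR$, and $I$ is its polarization.

For $p\in R$ put
$$\cD(p)=\frac1{|W_P|}\sum_{w\in W}\frac{wp}{w\pi}.$$
The polynomial $\delta\,\cD(p)$ is anti-invariant under $W$, hence divisible by $\delta$. Thus $\cD$ maps $R$ to $R^W$ and lowers degrees by $m$. Recall the identity behind Weyl's dimension formula: with $N=|\Phi^+|$,
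$$\sum_{w\in W}\sgn(w)\frac{(w\lambda)^N}{N!}=\delta\prod_{\alpha\in\Phi^+}\frac{\langle\alpha^\vee,\lambda\rangle}{\langle\alpha^\vee,\rho\rangle}.$$
Differentiating in $\lambda$ along the roots in $\Phi^+\setminus\Psi$ and comparing with \eqref{eq-phi}, we get
\begin{equation}\label{eq-Dphi}
\cD(\lambda^m/m!)=\varphi(\lambda).
\end{equation}

Let $Z$ be a smooth projective toric variety of the torus $T/S$. Call a polytope $\Delta$ \emph{adapted} to $Z$ if it is parallel to $\Lambda_\RR$, its vertices lie in $M$, and $\xi\mapsto\max_\Delta\langle\xi,\cdot\rangle$ is linear over each cone of the fan of $Z$. Such a polytope defines a globally generated $T$-equivariant line bundle whose sections have the weights $\Delta\cap M$. Let $[\Delta]\in H^2_T(Z)$ be its first Chern class. If $\xi$ lies over the interior of a maximal cone, the restriction of $[\Delta]$ to the corresponding fixed point is the vertex of $\Delta$ at which $\xi$ is largest. The class $[\Delta]$ is additive in $\Delta$, so it is defined for differences of adapted polytopes.

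\begin{lemma}\label{lem-toric}
If $Q_1,\ldots,Q_n$ are differences of adapted polytopes, then
$$\cD\Big(\int_Z[Q_1]\cdots[Q_n]\Big)=[T_0:S]\;n!\,I(Q_1,\ldots,Q_n).$$
\end{lemma}
\begin{proof}
By polarization we may assume that all $Q_i$ equal one adapted polytope $\Delta$. The character lattice of $T/S$ contains $\Lambda$ with index $[T_0:S]$. The toric Duistermaat--Heckman formula (see \cite{Br88}) therefore reads $\int_Ze^{[\Delta]}=[T_0:S]\int_\Delta e^\lambda\,d\lambda$. Take the terms of degree $m$ and apply \eqref{eq-Dphi}.
\end{proof}

\section{Equivariant vector bundle associated to an invariant subspace}\label{sec-bundle}

\subsection{Compactifications}
By a \emph{regular compactification} we mean a smooth projective toroidal embedding $\Xb$ of $X$. We use the following facts (see \cite[\S29]{Ti} and \cite{BB}).
\begin{itemize}
\item[(R1)] Every equivariant compactification of $X$ is dominated by a regular one.
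\item[(R2)] $G$ has finitely many orbits in $\Xb$. The boundary $D=\Xb\setminus X$ is a simple normal crossing divisor, and the Lie algebra of $G$ generates the logarithmic tangent bundle $T_{\Xb}(-\log D)$.
\item[(R3)] (Local structure theorem.) Let $z\in\Xb$ be fixed by the Borel subgroup $B^-$ opposite to $B$. Then $z$ has a $T$-stable open neighborhood $\Omega$ isomorphic to a $T$-module $\CC^m\times\CC^k$ with origin $z$. The weights of $\CC^m$ are the roots in $\Psi$, the weights $\sigma_1,\ldots,\sigma_k$ of $\CC^k$ form a basis of $\Lambda$, and $\Omega\cap X=X^\circ=\CC^m\times(\CC^*)^k$.
\end{itemize}

Evaluation of sections maps $X$ equivariantly to the Grassmannian of $r$-dimensional quotients of $\bL$. By (R1) this map extends to some regular compactification $\Xb$, and one $\Xb$ can be chosen for finitely many invariant subspaces at once. Let $\cE$ be the pull-back of the universal quotient bundle. It is a $G$-equivariant extension of $\cV$ generated by $\bL$. On a torus this construction appears in \cite[Section 6]{KKS}.

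\begin{proposition}\label{prop-Bertini}
For generic $\ff\in\bL$, the zero scheme of $\ff$ as a section of $\cE$ is empty or smooth of codimension $r$, and it is transverse to all orbits. If $r=n$, then $|Y(\ff)|=\int_{\Xb}c_n(\cE)$, and no element of $\bL$ has more isolated zeros in $X$, counted with multiplicity.
\end{proposition}
\begin{proof}
The first claim is Bertini's theorem on each of the finitely many orbits. For $r=n$ it says that all zeros are simple and lie in $X$, so $c_n(\cE)$ counts them. An isolated zero of multiplicity $e$ of an element of $\bL$ splits into $e$ zeros of a nearby generic element. This gives the bound.
\end{proof}

\subsection{Restriction to a torus orbit}
For $x\in F$ define
$$\zeta_x=\frac{[\overline{Tx}]}{[T_0:T_x]}\in H_T^{2m}(\Xb).$$
Consider finitely many invariant subspaces, with their bundles on $\Xb$. Let $q$ be a homogeneous polynomial of degree $n$ with one group of $r$ variables for each subspace of rank $r$, and symmetric in each group. Write $q(\cE)\in H_G^{2n}(\Xb)$ for its value on the equivariant Chern roots of the bundles, and $q(Q)$ for its value on the virtual polytopes at $x$.

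\begin{proposition}\label{prop-orbit}
For $x\in F$ we have $\cD\big(\int_{\Xb}q(\cE)\,\zeta_x\big)=n!\,I(q(Q))$.
\end{proposition}
\begin{proof}
Choose a smooth projective toric variety $Z$ of $T/S$ such that all the polytopes $\Delta_i^\mu$ are adapted and $t\mapsto tx$ extends to $j\colon Z\to\Xb$. Then $j_*[Z]=[T_x:S]\,[\overline{Tx}]=[T_0:S]\,\zeta_x$. By Lemma \ref{lem-toric} it suffices to prove that $j^*q(\cE)=q([Q])$. A class in $H_T^*(Z)$ is determined by its restrictions to the fixed points. So we must show, for each of our subspaces $\bL$ and each fixed point $z\in Z$, that the weights of $\cE_{j(z)}$ are $[Q_1]|_z,\ldots,[Q_r]|_z$.

Choose a one-parameter subgroup $\xi$ of $T$ that lies over the interior of the cone of $z$ and separates the weights of $\bL$. Order these weights by $\xi$. We have $j(z)=\lim_{t\to0}\xi(t)x$. Let $K\subset\bL$ be the kernel of evaluation at $x$. The kernel of evaluation at $j(z)$ is $\lim_{t\to0}\xi(t)K$, which is spanned by the lowest weight components of the elements of $K$. Hence the multiplicity of $\alpha$ in $\cE_{j(z)}$ is
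$$\dim\bL_\alpha-\dim\frac{K\cap\bL_{\ge\alpha}}{K\cap\bL_{>\alpha}}=\dim\sum_{\beta\ge\alpha}E_\beta(x)-\dim\sum_{\beta>\alpha}E_\beta(x).$$
Fix $\mu$, and list the weights of $\cE_{j(z)}$ that restrict to $\mu$ as $\beta_1\ge\beta_2\ge\cdots$. By the last formula, these are the weights selected by the greedy algorithm that builds a basis from vectors in the $E_\beta(x)$, $\beta|_S=\mu$, always taking the largest available weight. As in \cite[Theorem 1.10]{KKS}, optimality of the greedy algorithm shows that $\beta_1+\cdots+\beta_i$ is the vertex of $\Delta_i^\mu$ at which $\xi$ is largest. Thus $\beta_i=[\Delta_i^\mu-\Delta_{i-1}^\mu]|_z$.
\end{proof}

\section{The index of a torus orbit}\label{sec-index}
In this section we prove Theorem \ref{th-index}. The main tool is Knop's action of $W$ on Borel orbits.

\subsection{Borel orbits of maximal rank}
The group $B$ has finitely many orbits in $X$. For an orbit $O$, let $\Lambda(O)$ be the lattice of weights of $B$-eigenfunctions on $O$. The \emph{rank} of $O$ is the rank of $\Lambda(O)$, or equivalently the codimension of the $U$-orbits in $O$. It is at most $k$. Let $\alpha$ be a simple root, with reflection $s$ and minimal parabolic subgroup $P_\alpha$. For $x\in P_\alpha O$ put
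$$O_x=\{hB\in P_\alpha/B\mid h^{-1}x\in O\}\subset P_\alpha/B\cong\PP^1.$$

\begin{theorem}[{Knop \cite[\S\S3--4 and Theorem 6.2]{Kn}}]\label{th-Knop}
If $O$ has rank $k$, then one of the following holds.
\begin{itemize}
\item[(G)] $P_\alpha O=O$, and $O_x=\PP^1$.
\item[(U)] $P_\alpha O=O\sqcup O'$ for an orbit $O'$ of rank $k$ and dimension $\dim O\pm1$, and $O_x$ is a point or the complement of a point.
\item[(TN)] $O$ is open in $P_\alpha O$, and $O_x$ is the complement of two points.
\end{itemize}
Put $s\cdot O=O'$ in case {\rm(U)} and $s\cdot O=O$ otherwise. This defines an action of $W$ on the orbits of rank $k$. We have $\Lambda(w\cdot O)_\RR=w\Lambda(O)_\RR$, and the stabilizer of $X^\circ$ is $W_X\ltimes W_P$.
\end{theorem}

In the rest of this section we may assume that $X$ is quasi-affine. Indeed, realize $X$ as an orbit in the projectivization of a $G$-module, and let $\widetilde X$ be the cone over $X$ without its vertex. It is a quasi-affine spherical homogeneous space of $G\times\CC^*$. Its Borel orbits are the preimages of those of $X$, and each $U$-orbit in $\widetilde X$ maps isomorphically onto a $U$-orbit in $X$. So all ranks increase by one, while $\pi$, $W_P$ and $|W_X|$ do not change. The stabilizer in $T\times\CC^*$ of a point over $x$ is isomorphic to $T_x$. Since $F$ is the locus in $X^\circ$ where $\dim T_x=\dim T-k$, the set $F$ and the function $d$ for $\widetilde X$ are pulled back from $X$.

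Let $\Phi_O$ be the set of roots whose coroots vanish on $\Lambda(O)$.

\begin{lemma}\label{lem-G}
Let $X$ be quasi-affine and let $O$ have rank $k$.
\begin{itemize}
\item[(a)] A simple root $\alpha$ lies in $\Phi_O$ if and only if case {\rm(G)} holds.
\item[(b)] $\Phi^+\setminus\Phi_{X^\circ}=\Psi$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) In case (G), a $B$-eigenfunction on $O$ is a unit on a homogeneous space of $P_\alpha$. It is therefore a $P_\alpha$-eigenfunction, and $\alpha^\vee$ vanishes on its weight.

In the other cases we may assume that $O$ is open in $P_\alpha O$, because $\Phi_{O'}=s\Phi_O$ in case (U). Since $P_\alpha O$ is quasi-affine, the ideal of the nonempty closed set $P_\alpha O\setminus O$ in $\CC[P_\alpha O]$ is nonzero. It is $B$-stable, so it contains a $B$-eigenvector, whose weight lies in $\Lambda(O)$. If $\alpha^\vee$ vanished on this weight, the function would be a $P_\alpha$-eigenvector and could have no zeros. Hence $\alpha\notin\Phi_O$.

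(b) As $X$ is quasi-affine, every rational $B$-eigenfunction is a quotient of regular ones. So $\Lambda$ is generated by dominant weights, and $\Phi_{X^\circ}$ is the root subsystem spanned by the simple roots that it contains. By (a), these are the $\alpha$ with $P_\alpha\subset P$.
\end{proof}

\begin{lemma}\label{lem-sign}
Let $x\in F$ and $wx\in X^\circ$. Then $wx\in F$ and $w\pi=\pm\pi$. Moreover $d(x)\in\ZZ$.
\end{lemma}
\begin{proof}
We have $wSw^{-1}\subset T_{wx}\subset T_0$. So $w$ normalizes $S$, and $wx\in F$. It follows that $w$ preserves $\Lambda_\RR$, hence $\Phi_{X^\circ}$, hence $\Psi\cup-\Psi$ by Lemma \ref{lem-G}(b). Thus $w\pi=\pm\pi$. The group $W_P$ preserves $X^\circ$ and fixes $\pi$, so the terms of $d(x)$ come in groups of $|W_P|$ equal ones.
\end{proof}

\subsection{The Euler integral of the index}
For $w\in W$ define an operator on $B$-invariant functions $g\colon X\to\ZZ$ by
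$$(\sT_wg)(x)=\int_{BwB/B}g(h^{-1}x)\,d\chi(hB).$$
These are the Hecke operators used in \cite{Kn}, with point counts replaced by Euler characteristics. If the lengths of $w$ and $w'$ add up, then $BwB\times^BBw'B/B\cong Bww'B/B$, so $\sT_w\sT_{w'}=\sT_{ww'}$.

\begin{proposition}\label{prop-Hecke}
For each $w\in W$ we have $\sT_w\one_{X^\circ}=\pm\one_{w\cdot X^\circ}$. If $w\cdot X^\circ=X^\circ$, the sign is $w\pi/\pi$.
\end{proposition}
\begin{proof}
Let $O$ have rank $k$ and let $s$ be the reflection in a simple root $\alpha$. The function $(1+\sT_s)\one_O$ vanishes outside $P_\alpha O$. At $x\in P_\alpha O$ it equals $\chi(O_x)$, which is $2$, $1$, $0$ in cases (G), (U), (TN) respectively. Hence $\sT_s\one_O$ is $\one_O$, $\one_{O'}$, $-\one_O$ respectively. This proves the first claim.

To follow the signs, put
$$\pi_O=(-1)^{n-\dim O}\prod_{\beta\in\Phi^+\setminus\Phi_O}\beta.$$
The reflection $s$ negates $\alpha$, permutes the other positive roots, and carries $\Phi_O$ to $\Phi_{s\cdot O}$. By Lemma \ref{lem-G}(a), $\alpha$ is a factor of $\pi_O$ exactly in cases (U) and (TN). Since $\dim O'=\dim O\pm1$, we find that $s\pi_O$ is $\pi_O$, $\pi_{O'}$, $-\pi_O$ in the three cases. So the linear map $\one_O\mapsto\pi_O$ intertwines $\sT_s$ with $s$, and therefore $\sT_w$ with $w$. It sends $\one_{X^\circ}$ to $\pi$ by Lemma \ref{lem-G}(b). The second claim follows.
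\end{proof}

\begin{proof}[Proof of Theorem \ref{th-index}]
Write $\cH=Ux_0$. The fibers of the orbit maps $U\to\cH$ and $U\to BwB/B$ are affine spaces, so
$$(\sT_w\one_{X^\circ})(x_0)=\chi(\cH\cap wX^\circ)=\chi(\cH\cap F\cap wX^\circ).$$
The second equality holds because the torus $S$ acts on $\cH\cap wX^\circ$, and passing to fixed points preserves the Euler characteristic. By Proposition \ref{prop-Hecke}, this number is $w\pi/\pi$ if $w\cdot X^\circ=X^\circ$, and $0$ otherwise. On the other hand, $|W_P|\,d$ is the sum of the functions $(w^{-1}\pi/\pi)\one_{F\cap wX^\circ}$ over those $w$ for which $F\cap wX^\circ\ne\emptyset$. Therefore
$$\int_{\cH\cap F}d(x)\,d\chi(x)=\frac1{|W_P|}\sum_{w\cdot X^\circ=X^\circ}\frac{w^{-1}\pi}{\pi}\cdot\frac{w\pi}{\pi}=\frac{|W_X\ltimes W_P|}{|W_P|}=|W_X|.\qedhere$$
\end{proof}

\section{A vector-valued BKK theorem on spherical spaces}\label{sec-BKK}
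The next result reduces integration over $\Xb$ to integration over one torus orbit closure. It is an analogue of the Weyl integration formula, with the index in the role of the order of the Weyl group.

\begin{theorem}[Reduction to a torus orbit]\label{th-reduction}
Let $\Xb$ be a regular compactification of $X$ and let $x\in F$. For every $\gamma\in H_G^*(\Xb)$,
$$\cD\Big(\int_{\Xb}\gamma\,\zeta_x\Big)=d(x)\int_{\Xb}\gamma.$$
\end{theorem}
\begin{proof}
\emph{Step 1: the formula holds with some constant.} We have $H_T^*(\Xb)=R\otimes_{R^W}H_G^*(\Xb)$, with $W$ acting on the first factor \cite[Proposition 1]{Br98}. The anti-invariant elements of $R$ form $\delta R^W$, so those of $H_T^*(\Xb)$ form $\delta H_G^*(\Xb)$. Each $w\pi$ divides $\delta$. The class $\sum_w(\delta/w\pi)\,w\zeta_x$ is anti-invariant and has the same degree as $\delta$. Hence
\begin{equation}\label{eq-c}
\sum_{w\in W}\frac{\delta}{w\pi}\,w\zeta_x=c\,\delta
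\end{equation}
for some $c\in H^0_G(\Xb)=\RR$. Multiply by the invariant class $\gamma$, integrate, and divide by $\delta$. This gives $|W_P|\,\cD(\int\gamma\zeta_x)=c\int\gamma$. It remains to show that $c=|W_P|\,d(x)$.

\emph{Step 2: a fixed point.} The set $\Xb^T$ is finite, because $\Xb$ has finitely many $G$-orbits. Choose a strictly dominant one-parameter subgroup $\xi$ with the same fixed points as $T$. One of its Bia{\l}ynicki-Birula cells is open, so there is a fixed point $z$ at which all tangent weights are positive on $\xi$. This applies in particular to the tangent space of $Gz$, so $B^-$ fixes $z$. Let $\Omega=\CC^m\times\CC^k$ be the chart of (R3). The product of its weights is $\pi\sigma_1\cdots\sigma_k$.

\emph{Step 3: restriction to $z$.} Let $y\in F\subset\Omega$. Let $C_y$ and $\Lambda_y$ be the cone and the lattice generated by the weights of the nonzero coordinates of $y$. These weights are trivial on $S$, and they include all the $\sigma_i$ because $y\in X^\circ$. So
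\begin{equation}\label{eq-cones}
C:=\RR_{\ge0}\sigma_1+\cdots+\RR_{\ge0}\sigma_k\ \subset\ C_y\ \subset\ \Lambda_\RR,
\end{equation}
and $[\Lambda_y:\Lambda]=[T_0:T_y]$. The restriction of $[\overline{Ty}]$ to $z$ is $\pi\sigma_1\cdots\sigma_k$ times the equivariant multiplicity of $\overline{Ty}$ at $z$. This multiplicity is the leading term of the character of the coordinate ring of $\overline{Ty}\cap\Omega$, namely the integral of $e^{-\lambda}$ over $C_y$ for the measure normalized by $\Lambda_y$ \cite[\S\S4--5]{Br97}. Thus
$$\zeta_y|_z=\pi\sigma_1\cdots\sigma_k\int_{C_y}e^{-\lambda}\,d\lambda,\qquad\text{while}\qquad 1=\sigma_1\cdots\sigma_k\int_Ce^{-\lambda}\,d\lambda.$$
Both are identities of functions on a neighborhood of $\xi$ in $M_\RR^*$.

The class $w\zeta_x$ is supported on $\overline{Twx}$. If this closure contains $z$, then $wx$ lies in the $T$-stable open set $\Omega$, hence in $X^\circ$. So $(w\zeta_x)|_z=0$ unless $wx\in X^\circ$. If $wx\in X^\circ$, then $wx\in F$ by Lemma \ref{lem-sign}. The conjugate groups $T_x$ and $T_{wx}$ both have identity component $S$, so they have the same index in $T_0$, and $w\zeta_x=\zeta_{wx}$. Restricting \eqref{eq-c} to $z$ now gives
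$$\sum_{wx\in X^\circ}\frac{\pi}{w\pi}\int_{C_{wx}}e^{-\lambda}\,d\lambda=c\int_Ce^{-\lambda}\,d\lambda.$$
The coefficients $\pi/w\pi$ are $\pm1$ by Lemma \ref{lem-sign}. Since the Laplace transform is injective, $\sum(\pi/w\pi)\one_{C_{wx}}=c\,\one_C$ almost everywhere on $\Lambda_\RR$. By \eqref{eq-cones}, a generic point of $C$ lies in every $C_{wx}$. Evaluating there gives $c=|W_P|\,d(x)$.
\end{proof}

Combining Theorem \ref{th-reduction} with Proposition \ref{prop-orbit}, and keeping the notation of the latter, we obtain all characteristic numbers.

\begin{theorem}[Chern numbers]\label{th-Chern}
For every $x\in F$ we have $\displaystyle d(x)\int_{\Xb}q(\cE)=n!\,I(q(Q))$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th-main} and Corollary \ref{cor-canonical}]
By Theorem \ref{th-index}, the function $d$ is not identically zero. Apply Theorem \ref{th-Chern} to the top Chern class. By Proposition \ref{prop-Bertini}, for generic $\ff$ and all $x\in F$,
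$$d(x)\,|Y(\ff)|=n!\,I(Q_1(x),\ldots,Q_n(x)).$$
The same proposition gives the simplicity of the zeros and the upper bound. This proves Theorem \ref{th-main}. Integrating the identity over $\cH\cap F$ and using Theorem \ref{th-index} gives Corollary \ref{cor-canonical}.
\end{proof}

\section{Examples: groups, quadrics and spherical harmonics}

\subsection{Reductive groups}
Let $X=K$ be a connected reductive group, with $G=K\times K$ and $B=B_K\times B_K^-$. Then $X^\circ=B_KB_K^-$ and $P=B$, and $S$ is the diagonal torus, which fixes the identity $e$. The point $(w_1,w_2)e$ lies in $X^\circ$ exactly when $w_1=w_2$, and such a pair has sign $+1$. So $d(e)=|W_K|$, and Theorem \ref{th-main} extends Kazarnovskii's formula \cite{Ka} to all $K\times K$-equivariant bundles.

\subsection{Quadrics}\label{subsec-quadrics}
Let $X=\mathrm{GL}_\ell/\mathrm{O}_\ell$ be the space of nondegenerate symmetric matrices, $\ell\ge2$. We let the entry $x_{ij}$, as a function on $X$, have weight $\varepsilon_i+\varepsilon_j$. The set $X^\circ$ consists of the matrices whose leading principal minors are nonzero, and
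$$\Lambda=2\ZZ^\ell,\qquad S=1,\qquad P=B,\qquad\varphi(\lambda)=\prod_{i<j}\frac{\lambda_i-\lambda_j}{j-i}.$$
A diagonal matrix stays in $X^\circ$ under every permutation, and so does a generic matrix. Both have index $0$.

Instead, let $x$ be the tridiagonal matrix with $x_{11}=x_{i,i+1}=x_{i+1,i}=1$ and all other entries zero. Its leading principal minors are $\pm1$. If $w\neq1$ and $i$ is the first index moved by $w$, then the principal submatrix on $\{1,\ldots,i-1,w(i)\}$ has a zero row. Hence $d(x)=1$. So for every invariant subspace of rank $n=\ell(\ell+1)/2$, the count is $n!\,I(Q_1,\ldots,Q_n)$, computed at this one matrix.

\subsection{Critical points of spherical harmonics}
Let $G=\mathrm{SO}_3$ act on $X=\{uv+z^2=1\}$, where $u,z,v$ have weights $1,0,-1$. Here $\Lambda=\ZZ$, $S=1$, $X^\circ=\{u\neq0\}$ and $\varphi(\lambda)=2\lambda$, so $I([a,b],[a',b'])=bb'-aa'$. The point $x$ with $u=z=1$, $v=0$ has index $1$.

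Let $\bL$ consist of the differentials of the spherical harmonics of degree $\ell\ge1$. These harmonics are spanned by $u^jp^{(j)}(z)$ and $v^jp^{(j)}(z)$, $0\le j\le\ell$, where $p$ is the Legendre polynomial and $p^{(j)}(1)>0$. At $x$ we have $dz=-\frac12dv$, so the nonzero spaces $E_j(x)$ are
$$E_{-1}=\langle dv\rangle,\qquad E_j=\big\langle\, j\,p^{(j)}(1)\,du-\tfrac12p^{(j+1)}(1)\,dv\,\big\rangle\quad(0\le j\le\ell).$$
Thus $\Delta_1=[-1,\ell]$ and $\Delta_2=[0,2\ell-1]$. A generic harmonic has $2I(\Delta_1,\Delta_2-\Delta_1)=2(\ell^2-\ell+1)$ critical points. This agrees with the count of $\ell^2-\ell+1$ eigenlines of a ternary form \cite{CS}.

\section{The Euler characteristic and an Alexandrov--Fenchel inequality}\label{sec-AF}

\begin{proof}[Proof of Corollary \ref{cor-Euler}]
Let $\overline Y\subset\Xb$ be the zero scheme of a generic $\ff$. By Proposition \ref{prop-Bertini} it is smooth and transverse to the strata of $D$, so there is an exact sequence
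$$0\to T_{\overline Y}(-\log(D\cap\overline Y))\to T_{\Xb}(-\log D)|_{\overline Y}\to\cE|_{\overline Y}\to0.$$
The logarithmic Gauss--Bonnet formula gives
$$\chi(Y(\ff))=\int_{\Xb}c(T_{\Xb}(-\log D))\,\frac{c_r(\cE)}{c(\cE)},$$
where only the part of degree $n$ is integrated. By (R2), $T_{\Xb}(-\log D)$ is the bundle associated to the invariant subspace of vector fields induced by the Lie algebra. Now apply Theorem \ref{th-Chern}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-AF}]
Let $a_1,a_2$ be the first Chern classes of the bundles of the two subspaces of rank one. Let $\bL$ be the subspace of rank $n-2$, and let $\mathcal K$ be the kernel of $\bL\otimes\cO_{\Xb}\to\cE$. The bundle of lines $\PP(\mathcal K\oplus\cO)\subset\Xb\times\PP(\bL\oplus\CC)$ is irreducible of dimension $\dim\bL+2$. Its fiber over a generic point $[\ff:1]$ is the zero scheme of $\ff$. If $h$ is the hyperplane class of the second factor, then on this variety
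$$\int a_ia_j\,h^{\dim\bL}=\int_{\Xb}a_ia_j\,c_{n-2}(\cE)=:n_{ij}.$$
The classes $a_1,a_2,h$ are nef, so the Khovanskii--Teissier inequality \cite[\S1.6]{La} gives $n_{12}^2\ge n_{11}n_{22}$. Multiply by $d(x)^2$ and apply Theorem \ref{th-Chern}.
\end{proof}

\section{Non-spherical homogeneous spaces}\label{sec-converse}
In this section we prove Theorem \ref{th-converse}. Part (a) is immediate. The complement of the open $G$-orbit has dimension less than $n$, so a generic element of a space generating a bundle of rank $n$ has no zeros there.

From now on $B$ has no open orbit in $X$. All compactifications are smooth, projective and $\widehat G$-equivariant. They exist by Chevalley's theorem and equivariant resolution of singularities, and on each of them some power of any line bundle is $\widehat G$-equivariant. The plan is to find two ideal sheaves at infinity that no one-parameter subgroup of $T$ can distinguish.

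\begin{lemma}\label{lem-corner}
There are a compactification $\Xb$, smooth $\widehat G$-stable boundary divisors $D_1,\ldots,D_e$ with normal crossings, a closed orbit $O\subset\bigcap D_i$ of codimension $e$, and a nonzero $a\in\ZZ^e$, such that $T$ acts trivially on the fiber of $\cO(\sum a_iD_i)$ at every $T$-fixed point of $O$.
\end{lemma}
\begin{proof}
A closed orbit in a compactification is a flag variety of $G$. It is spherical, so it lies in the boundary. Start with any compactification and $e=0$. Given $D_1,\ldots,D_e$ with nonempty intersection, choose a closed orbit $O$ in that intersection. If $O$ has codimension greater than $e$, blow it up. The strict transforms of the $D_i$ and the exceptional divisor have normal crossings and a nonempty intersection, so $e$ increases by one. After at most $n$ steps $O$ has codimension $e$.

By Rosenlicht's theorem there is a nonconstant $B$-invariant rational function $g$ on $X$. If its order along $D_1$ is $a_1$, it restricts to a nonzero $B$-invariant rational section of $\cO(-a_1D_1)|_{D_1}$. Take the order $a_2$ of this section along the component of $D_1\cap D_2$ containing $O$, and continue. We arrive at a vector $a\in\ZZ^e$ and a nonzero $B$-invariant rational section of $\cO(-\sum a_iD_i)|_O$. If $a=0$, this section is a constant $c$, because $B$ has an open orbit in $O$. Replacing $g$ by $g-c$ then produces $a\neq0$.

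The section is regular and nonzero on the open $B$-orbit of $O$. That orbit contains a $T$-fixed point, so $T$ acts trivially on the fiber there. The other $T$-fixed points of $O$ are its translates under $W$.
\end{proof}

Write $\sum a_iD_i=D_+-D_-$ with $D_\pm$ effective and without common components. Changing the sign of $a$ if necessary, we may assume $D_+\neq0$. Let $\cJ_O$ be the ideal sheaf of $O$, and define $\widehat G$-stable ideal sheaves
$$\cJ'=\cO(-D_+)+\cJ_O\cdot\cO(-D_-)\ \subset\ \cJ=\cO(-D_+)+\cO(-D_-).$$
Choose an equivariant line bundle $\cM$ such that $\cJ'\otimes\cM$ and $\cJ\otimes\cM$ are globally generated. Their spaces of sections $L'\subset L$ are invariant subspaces of rank one on $X$. For $x\in X$ let $\cA'(x)\subset\cA(x)$ be the sets of weights $\alpha$ with $E_\alpha(x)\neq0$ for $L'$ and for $L$.

\begin{lemma}\label{lem-hull}
For every $x\in X$, the sets $\cA'(x)$ and $\cA(x)$ have the same convex hull.
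\end{lemma}
\begin{proof}
Let $\xi$ be a one-parameter subgroup with the same fixed points in $\Xb$ as $T$. This excludes only finitely many hyperplanes. Consider the curve $t\mapsto\xi(t)x$ and its limit $z$ at $t=0$. Suppose an equivariant line bundle has weight $\mu$ at $z$. A section of weight $\alpha$ vanishes identically on the curve if it vanishes at $x$. Otherwise its order at $t=0$ is $\langle\xi,\mu-\alpha\rangle$.

We claim that $\cJ$ and $\cJ'$ have the same order along the curve. If $z\notin O$, they coincide near $z$. If $z\in O$, then $\cO(D_+)$ and $\cO(D_-)$ have the same weight at $z$ by Lemma \ref{lem-corner}. Their canonical sections have weight $0$ and do not vanish at $x$, so $D_+$ and $D_-$ have the same order along the curve. This is then the order of both ideals.

If $\mu$ is the weight of $\cM$ at $z$, the order of $\cJ$ is $\langle\xi,\mu\rangle-\max_{\cA(x)}\langle\xi,\cdot\rangle$, and likewise for $\cJ'$. So the two sets have the same support function.
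\end{proof}

\begin{proof}[Proof of Theorem \ref{th-converse}(b)]
Write $p\cA$ for the $p$-fold sumset of $\cA$. If finite sets $\cA'\subset\cA$ in $M$ have the same convex hull, then $\cA'+p\cA=(p+1)\cA$ for large $p$. Indeed, for a suitable $b\geq 1$ and each $\alpha\in\cA$, the point $b\alpha$ is a sum of $b$ elements of $\cA'$, and a long enough sum of elements of $\cA$ repeats some $\alpha$ at least $b$ times.

Only finitely many pairs $(\cA'(x),\cA(x))$ occur. By Lemma \ref{lem-hull} we can therefore fix $p$ such that the products $L'L^p\subset L^{p+1}$, which are spaces of sections of $\cM^{p+1}$, have the same $E_\alpha(x)$ for all $\alpha$ and $x$.

Let $X'\to\Xb$ be a compactification on which $\cJ$ and $\cJ'$ become invertible, say $\cO(-J)$ and $\cO(-J')$. The divisor $J'-J$ is effective. To see that it is nonzero, take a valuation $v$ that is monomial in the local equations of the $D_i$ at the generic point of $O$, with positive weights chosen so that $v(D_+)>v(D_-)$. Then $v(\cJ)=v(D_-)<v(\cJ')$.

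Let $L_0$ be the space of sections of a very ample equivariant line bundle $\cM_0$ on $X'$, and put
$$\bL'=L'L^p\oplus L_0^{\oplus(n-1)}\ \subset\ \bL=L^{p+1}\oplus L_0^{\oplus(n-1)}.$$
These invariant subspaces have the same $E_\alpha(x)$ for all $\alpha$ and $x$. On $X'$ their first summands generate $\cM^{p+1}(-J'-pJ)$ and $\cM^{p+1}(-(p+1)J)$. By Bertini's theorem, generic elements have only simple zeros, all in $X$, and their number is the intersection number of the line bundles generated by the summands. The two counts thus differ by $(J'-J)\cdot c_1(\cM_0)^{n-1}>0$.
\end{proof}

\end{document}
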